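\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{kor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{anm}[thm]{Remark}

\title[Triple arrays and the multiplier $-1$]{Triple arrays and the multiplier $-1$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nilson and Cameron proved that the Youden square developed from an abelian difference set $D$ yields a triple array exactly when $-1$ is a multiplier of $D$. We obtain both directions from one elementary count: the array is a triple array exactly when the entries in the multiplication table of $D$ by its complement all occur equally often. The proof needs no group rings, no theorems on multipliers and no theory of triple arrays. It also applies to difference sets closed under conjugation, and we give such a set in a non-abelian group of order $64$ which yields a triple array. This answers a question of the same authors.
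\end{abstract}
\maketitle

\section{Introduction}

Triple arrays go back to the work of Agrawal~\cite{Agrawal} on experimental designs. They are rectangular arrays in which the overlaps between rows and columns are as regular as possible.

\begin{df}
Consider an $r\times c$ array filled with $w$ symbols, without repetitions inside a row or a column. It is a \emph{triple array}, written $TA(w,e,\lambda_{rr},\lambda_{cc},\lambda_{rc}:r\times c)$, if
\begin{itemize}
\item[TA1.] every symbol fills $e$ cells;
\item[TA2.] two different rows always share $\lambda_{rr}$ symbols;
\item[TA3.] two different columns always share $\lambda_{cc}$ symbols;
\item[TA4.] a row and a column always share $\lambda_{rc}$ symbols.
\end{itemize}
If only TA1--TA3 are required, we speak of a \emph{double array}.
\end{df}

A triple array with $w=r+c-1$ determines a symmetric $2$-design~\cite{MPWY}. Agrawal's conjecture asserts that, conversely, every symmetric design of order greater than $2$ comes with a triple array; see~\cite{GO} for a recent account. The known infinite families are the Paley triple arrays~\cite{PWY}, the arrays of Nilson and Cameron~\cite{NC} from difference sets, and the arrays of Bagchi and Bagchi~\cite{BB} from ovals.

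The second family rests on a method proposed by Raghavarao and Nageswararao~\cite{RN} and studied by Nilson and \"Ohman~\cite{NO}. Its input is a \emph{Youden square}, that is, a rectangular array whose rows are permutations of the points of a symmetric design and whose columns are the blocks. The main theorem of~\cite{NC} says that, for the Youden square developed from an abelian difference set, the method succeeds if and only if $-1$ is a multiplier. The result is quoted in~\cite{BB,CYZ}, and we know of no proof other than the original one.

In~\cite{NC} the two directions are treated separately. Sufficiency is proved in the group ring, using a translate fixed by the multiplier, and again, briefly, from a direct form of the construction. Necessity takes two lemmas on the intersections of the translates of the difference set with their inverses, together with results on the parameters of triple arrays. Here we keep the direct form of the construction and replace the rest by one observation, which settles both directions in a few lines.

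Sect.~\ref{prelsect} fixes the notation. Sect.~\ref{mainsect} contains the construction and the whole proof, which uses nothing beyond the definitions. In Sect.~\ref{existsect} we recover the infinite family of~\cite{NC}, and in Sect.~\ref{nonabsect} we give a non-abelian example. Numbered statements of~\cite{NC} are cited from the arXiv version.

\section{Preliminaries}\label{prelsect}

Let $G$ be a multiplicative group of finite order $v$. For $S\subseteq G$ we put $\overline S=G\setminus S$ and $S^{(-1)}=\{s^{-1}:s\in S\}$.

\begin{df}
A subset $D$ of $G$ of size $k$, where $0<k<v$, is a $(v,k,\lambda)$-\emph{difference set} if each $g\ne1$ equals $ab^{-1}$ for exactly $\lambda$ pairs $(a,b)\in D\times D$. Its \emph{order} is $n=k-\lambda$.
\end{df}

In other words $|D\cap gD|=\lambda$ for $g\neq1$. Hence, for $g\ne h$,
\begin{equation}\label{translates}
|gD\cap hD|=\lambda\qquad\text{and}\qquad|gD\setminus hD|=n.
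\end{equation}

\begin{df}
For a difference set $D$ in an abelian group, $-1$ is a \emph{multiplier} of $D$ if $D^{(-1)}$ is a translate of $D$.
\end{df}

\section{Triple arrays from abelian difference sets}\label{mainsect}

Throughout this section $D$ is a $(v,k,\lambda)$-difference set of order $n$ in an abelian group $G$. We first recall Constructions 3.1 and 3.2 of~\cite{NC}.

\begin{constr}\label{constr}
Form the Youden square with entry $xj$ in row $x\in D$ and column $j\in G$. Choose a column $h$, delete it, and erase its symbols $Dh$ everywhere. Then exchange the roles of columns and symbols: for each surviving entry $s$, in row $x$ and column $j$, write $j$ in cell $(x,s)$ of a new array.
\end{constr}

The partly erased square is called the \emph{RL form} of the new array. The columns of the new array are indexed by the elements $s=yh$ with $y\in\overline D$, and cell $(x,yh)$ contains $x^{-1}yh$. So after relabelling columns and symbols we get, for every $h$, the same array
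$$A(x,y)=x^{-1}y\qquad(x\in D,\ y\in\overline D).$$
This is the direct construction of~\cite[Sect.~5]{NC}. Row $x$ of $A$ consists of the symbols $x^{-1}\overline D$, and column $y$ of the symbols $D^{(-1)}y$.

The first three conditions are known to hold for every $D$~\cite{NO,NC}. We include the verification.

\begin{lma}\label{DAlma}
The array $A$ is a double array on $v-1$ symbols, with $e=n$, $\lambda_{rr}=v-2k+\lambda$ and $\lambda_{cc}=\lambda$. It has $n(v-1)$ cells, and $0<n<v$.
\end{lma}
\begin{proof}
By cancellation no row or column has a repetition. An element $z$ occurs once for each $x\in D$ with $xz\notin D$, that is, $|Dz\setminus D|$ times. This is $0$ for $z=1$, and $n$ otherwise by~\eqref{translates}. So there are $n(v-1)$ cells, and $0<n\leq k<v$. Row $x$ is the complement of $x^{-1}D$, and column $y$ is the set of inverses of $y^{-1}D$, so~\eqref{translates} gives $\lambda_{rr}$ and $\lambda_{cc}$.
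\end{proof}

To decide TA4 we compare the table $A$ of quotients $x^{-1}y$ with the table of products $xy$ on the same cells.

\begin{thm}[{\cite[Theorems 3.4 and 3.7]{NC}}]\label{mainthm}
Construction~\ref{constr}, with any choice of column, gives a triple array if and only if $-1$ is a multiplier of $D$. The array is then a
$$TA(v-1,\,n,\,v-2k+\lambda,\,\lambda,\,n:k\times(v-k)).$$
\end{thm}
\begin{proof}
For $g\in G$, let $m(g)$ be the number of cells $(x,y)$ with $xy=g$. Solving for $y$ shows that $m(g)=|D^{(-1)}g\setminus D|$. Multiplying by $x$, we see that the number of symbols shared by row $x$ and column $y$ is
\begin{equation}\label{key}
|x^{-1}\overline D\cap D^{(-1)}y|=|\overline D\cap D^{(-1)}xy|=m(xy).
\end{equation}
The products $xy$ are precisely the elements at which $m$ is non-zero. So \emph{TA4 holds if and only if the non-zero values of $m$ are all equal.}

If $-1$ is a multiplier, then each $D^{(-1)}g$ is a translate of $D$, so $m(g)$ is $0$ or $n$ by~\eqref{translates}. Thus TA4 holds with $\lambda_{rc}=n$, and Lemma~\ref{DAlma} gives the other conditions.

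If $-1$ is not a multiplier, then no $D^{(-1)}g$ equals $D$, so all $v$ numbers $m(g)$ are non-zero. Their sum is the number of cells, $n(v-1)$, which is not divisible by $v$ because $0<n<v$. Hence they are not all equal, and TA4 fails.
\end{proof}

\begin{anm}
The criterion that $|x^{-1}D\cap D^{(-1)}y|$ be constant, and the deduction of sufficiency from it, are in~\cite[Sect.~5]{NC}. The count in~\cite[Lemma~3.5]{NC} amounts to the case $xy=1$ of~\eqref{key}. It is applied there to every translate of $D$ and followed by a second lemma, which compares $k^2$ with $\lambda v$; our divisibility argument is a relative of that comparison. The new step is to read $m$ both as an intersection number and as the frequency of a product. This deals with all cells at once, with no need to vary $D$ or to know $\lambda_{rc}$ in advance.
\end{anm}

\section{Existence}\label{existsect}

To pass from the theorem to actual arrays one needs difference sets, and we use the same ones as~\cite{NC}.

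\begin{thm}[{cf.~\cite[Ch.~VI]{BJL} and~\cite{McF}}]\label{DSthm}
Abelian difference sets with multiplier $-1$ exist with parameters $(4u^2,2u^2-u,u^2-u)$, for each positive integer $u$ whose square-free part divides $6$, and with parameters $(4000,775,150)$.
\end{thm}

Substituting these parameters in Theorem~\ref{mainthm} gives the family of Nilson and Cameron.

\begin{kor}[\cite{NC}]
For each such $u$ there is a
$$TA(4u^2-1,\,u^2,\,u^2+u,\,u^2-u,\,u^2:(2u^2-u)\times(2u^2+u)).$$
A $TA(3999,625,2600,150,625:775\times3225)$ exists as well.
\end{kor}

\section{Non-abelian difference sets}\label{nonabsect}

The array $A$ makes sense in any group. Nilson and Cameron asked whether it can be a triple array when $G$ is non-abelian~\cite[Question~6.1]{NC}; their computations in orders $16$ and $36$ gave no example.

A difference set is \emph{central} if it is closed under conjugation. Sect.~\ref{mainsect} used commutativity only through the equalities $gD=Dg$ and $gD^{(-1)}=D^{(-1)}g$, and these hold for central $D$. So the same proof gives the following, of which the ``if'' part is contained in~\cite[Sect.~5]{NC}.

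\begin{prop}\label{centralprop}
For a central difference set $D$ in any finite group, $A$ is a triple array if and only if $D^{(-1)}$ is a translate of $D$.\qed
\end{prop}

For an example we use the hyperplane construction of McFarland~\cite{McF}, as extended by Dillon~\cite{Dillon}. Central difference sets in other non-abelian $2$-groups were constructed by Gow and Quinlan~\cite{GQ}. Our task is to make the set closed under inversion as well.

\begin{thm}
There is a non-abelian group of order $64$ with a central $(64,28,12)$-difference set $D$ such that $D=D^{(-1)}$. Its array $A$ is a $TA(63,16,20,12,16:28\times36)$.
\end{thm}
\begin{proof}
Let $E$ be the dihedral group of order $8$, generated by involutions $s$ and $t$, and let $G\leq E^3$ be generated by the involutions
$$a_1=(1,s,t),\qquad a_2=(t,1,s),\qquad a_3=(s,t,1).$$
Below, $\{i,j,l\}=\{1,2,3\}$. The element $z_l=[a_i,a_j]=(a_ia_j)^2$ has the central involution of $E$ in position $l$ and $1$ elsewhere. So $Z=\langle z_1,z_2,z_3\rangle$ is a central elementary abelian subgroup of order $8$, and $G/Z$ is elementary abelian with basis $a_1Z,a_2Z,a_3Z$. In particular $G$ is non-abelian of order $64$.

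The set $R=\{1,a_1,a_2,a_3,a_1a_2,a_1a_3,a_2a_3\}$ represents seven of the eight cosets of $Z$. Assign to its elements the seven subgroups of order $4$ in $Z$ by
$$H_1=\langle z_1z_2,z_2z_3\rangle,\qquad H_{a_i}=\langle z_j,z_l\rangle,\qquad H_{a_ia_j}=\langle z_l,z_iz_j\rangle,$$
and let $D=\bigcup_{b\in R}bH_b$, a set of $28$ elements. Commutators are central, so they are multiplicative in each argument. It follows that $H_b$ contains $[b,a_1]$, $[b,a_2]$ and $[b,a_3]$, and it also contains $b^2$. Hence each $bH_b$ is closed under conjugation and inversion, and so is $D$.

It remains to check that $|D\cap gD|=12$ for $g\neq1$. If $g\in Z$, then $g$ lies in three of the $H_b$. It fixes the corresponding sets $bH_b$ and moves the other four off $D$, which gives $3\cdot4$ common elements. If $g\notin Z$, then $D$ and $gD$ each miss one coset of $Z$, and not the same one. Inside each of the other six cosets they are cosets of two different subgroups of index $2$ in $Z$, and so they meet in two elements. This gives $6\cdot2$ common elements. Proposition~\ref{centralprop} now applies, with the parameters of Theorem~\ref{mainthm}.
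\end{proof}

\end{document}
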